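\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\overline{Ric}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\title[The isoperimetric problem for arbitrary domains]{The isoperimetric problem for arbitrary domains in manifolds admitting a conformal vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conformal vector fields, isoperimetric inequality, Heintze--Karcher inequality, null hypersurfaces}
\subjclass[2020]{53C18, 53C21, 49Q20}

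\begin{abstract}
In this article, we ask whether the umbilical leaves orthogonal to a conformal vector field on $M^{n+1}$ are isoperimetric among all domains. Li and Pan proved this among star-shaped domains when the direction of the field has least Ricci curvature. We show that under their hypotheses star-shapedness cannot be removed, for any $n\ge2$. We then prove the inequality for arbitrary domains when the Ricci gap dominates $1/n$ times an intrinsic tensor of the leaves. This is no additional restriction if $M$ is locally conformally flat or the field is closed. The factor $1/n$ cannot be replaced by any number below $1/n^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isoperimetric problem asks for the hypersurfaces of least area that enclose a given volume. Many of the manifolds in which it has been solved are warped products. Bray \cite{Br} treated the Schwarzschild manifold by comparison with cones, and Bray and Morgan \cite{BM} extended his method. Morgan and Ritor\'e \cite{MR} and Petean \cite{Pe} treated cones and spherical cones under a Ricci bound on the link. Another approach uses hypersurface flows. Guan and Li \cite{GL} introduced a volume preserving flow in space forms, and Guan, Li and Wang \cite{GLW} applied it in a class of warped products. Li and Pan \cite{LP} carried it to manifolds with a conformal vector field that need not be closed. This flow is parabolic only on star-shaped hypersurfaces, and the resulting inequalities inherit that restriction. In this paper, we study when the restriction can be removed.

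Let $(M^{n+1},\bar g)$ be connected, $n\ge2$, and let $\xi$ be a vector field with $L_\xi\bar g=2\varphi\bar g$. On $M'=\{\xi\ne0\}$ put $\cN=\xi/|\xi|$. Li and Pan assume that $\xi$ is complete and that
\begin{itemize}
\item[(i)] $\varphi>0$;
\item[(ii)] $\varphi^2-\xi(\varphi)>0$;
\item[(iii)] the distribution $\xi^\perp$ is integrable on $M'$, and its leaves are closed hypersurfaces of constant mean curvature;
\item[(iv)] $\Ric(X,X)\ge|X|^2\,\Ric(\cN,\cN)$ for all $X\in TM'$.
\end{itemize}
They also ask that the leaves be the level sets of $|\xi|/\varphi$, which follows from (i)--(iii). They prove that a leaf has least area among the star-shaped hypersurfaces enclosing the same volume, provided that (iv) is strict, or a sectional curvature bound holds, or $\xi$ is closed \cite[Theorems 1.3, 1.5, 1.7]{LP}. Flynn and Reznikov \cite{FR} removed these provisos, and allowed hypersurfaces that are star-shaped for the sum of $\xi$ and a suitable Killing field. One would like to have the inequality for all domains under (i)--(iv). We will see that this is false, and that it becomes true after a correction of (iv).

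Under (i) and (iii), the flow of $\xi$ identifies $M'$ with $I\times N$, where $I$ is an open interval and $\xi=\partial_t$. The metric $|\xi|^{-2}\bar g$ induces the same metric $g_N$ on every leaf (Lemma \ref{normal}). Let $K$ be the largest constant for which
\[
E:=Ric_N-(n-1)Kg_N\ge0 .
\]
For $\theta\in[0,1]$ we consider the condition
\begin{itemize}
\item[(iv)$_\theta$] $\Ric(X,X)-|X|^2\,\Ric(\cN,\cN)\ge\theta E(X,X)$ for all $X\perp\xi$.
\end{itemize}
We call it strict if the inequality is strict for $X\neq0$. The case $\theta=0$ is (iv).

Write $S(s)=\{t=s\}$ and $B(s)=\{t<s\}$. By a \emph{domain} we mean a set $\Omega\subset M'$ of finite perimeter $P(\Omega)$ such that $B(t_1)\subset\Omega\subset B(t_2)$ for some $t_1,t_2\in I$. We say that it \emph{has the volume of $B(t_0)$} if $\Omega\setminus B(t_0)$ and $B(t_0)\setminus\Omega$ have equal volume. Our main result is the following.

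\begin{theorem}\label{main}
Assume that $(M^{n+1},\bar g,\xi)$ satisfies {\rm(i)}, {\rm(iii)}, {\rm(iv)}$_{1/n}$ and $K\ge0$. Assume also that $\xi$ is complete or that $\varphi^2-\xi(\varphi)\ge0$. Then every domain $\Omega$ with the volume of $B(t_0)$ satisfies
\begin{equation}\label{iso}
P(\Omega)\ge Area(S(t_0)).
\end{equation}
If {\rm(iv)}$_{1/n}$ is strict, equality holds only when $\Omega=B(t_0)$ up to a null set.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The hypotheses of Li and Pan imply $K\ge0$ (Lemma \ref{lambda}). So in their setting the only change is from (iv) to (iv)$_{1/n}$. Moreover, either completeness or (ii) may be dropped, once $K\geq 0$ is known.
\item[(2)] If the area of $S(t)$ and the volume of $B(t)$ tend to zero as $t\to\inf I$, then \eqref{iso} holds for all sets of finite perimeter contained in some $B(t_2)$. It suffices to add $B(t_1)$ to the set and let $t_1\to\inf I$.
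\end{itemize}
\end{remark}

In two important cases the correction costs nothing.

\begin{corollary}\label{cor}
Assume {\rm(i)}, {\rm(iii)} and {\rm(iv)}, and that $\xi$ is complete or $\varphi^2-\xi(\varphi)\ge0$. Then \eqref{iso} holds for all domains in each of the following cases:
\begin{itemize}
\item[(a)] $g_N$ is Einstein, for instance when $M$ is locally conformally flat;
\item[(b)] $\xi$ is closed.
\end{itemize}
\end{corollary}

\begin{remark}
Case (a) applies to the position vector field of
\[
\bar g=\big(\psi(|z|^2)+h(z)\big)^{-2}|dz|^2\quad\text{on }\R^{n+1}\setminus\{0\}.
\]
Here $\psi>0$ is smooth and concave with $\psi(s)>2s\psi'(s)$, and $h\ge0$ is convex, homogeneous of degree one and smooth away from $0$. In general the field is not closed, and the spheres $|z|=r$ are not intrinsically round.
\end{remark}

Our second result shows that some correction is necessary.

\begin{theorem}\label{counter}
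Let $n\ge2$ and $0\le\theta<1/n^2$. There is a complete metric on $\R\times S^n$ for which $\xi=\partial_t$ is conformal and satisfies {\rm(i)}, {\rm(ii)}, {\rm(iii)} and strict {\rm(iv)}$_\theta$, with $K=1$, and for which \eqref{iso} fails. The domain violating \eqref{iso} is bounded by a smooth embedded sphere isotopic to the leaves.
\end{theorem}

These manifolds satisfy every hypothesis of \cite[Theorems 1.1 and 1.3]{LP}. We do not know whether (iv)$_\theta$ suffices for $1/n^2\le\theta<1/n$.

The proof of Theorem \ref{main} does not use the flow. We deform the metric to a model, and show by Brendle's Heintze--Karcher argument \cite{Bre} that a counterexample survives the deformation. In the model, we bound the area of a minimizer from below in terms of its mean curvature, a strategy that goes back to Almgren \cite{Al} and Kleiner \cite{Kl}. To obtain this bound we embed the model in a spacetime with the null energy condition, and project the minimizer along light rays onto a Killing horizon. The relation between that condition and sub-static metrics appears in \cite{WWZ}. For a weighted isoperimetric inequality in sub-static manifolds, see \cite{BF}.

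The paper is arranged as follows. In \S\ref{s2}, we describe the metric and collect facts about minimizers. In \S\ref{s3}, we solve the isoperimetric problem in the models. In \S\ref{s4}, we construct the deformation. In \S\ref{s5}, we prove Theorem \ref{main} and Corollary \ref{cor}. In \S\ref{s6}, we prove Theorem \ref{counter}.

\section{The structure of the ambient manifold}\label{s2}

\subsection{Preliminaries}
We use several times that, in dimension $d$, the Ricci tensor of $w^{-2}g$ equals $Ric_g+(d-2)\nabla^2w/w$ plus a multiple of $g$.

\begin{lemma}\label{normal}
Assume {\rm(i)} and {\rm(iii)}. Then $M'=I\times N$ with $N$ closed and connected, $\xi=\partial_t$, and
\begin{equation}\label{metric}
\bar g=w^{-2}(dt^2+g_N),\qquad w=a(t)+b(x)>0,\qquad a'<0 .
\end{equation}
The leaf $S(t)$ has mean curvature $H(t)=-na'(t)$, and $\varphi^2-\xi(\varphi)=a''/w$. Condition {\rm(iv)}$_\theta$ is equivalent to
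\begin{equation}\label{ivtheta}
(1-\theta)\,wE+(n-1)\big(\nabla^2b+(Kw-a'')g_N\big)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
At a zero of $\xi$ the map $\overline\nabla\xi$ has positive definite symmetric part. So the zeros are isolated and $M'$ is connected. For $|\xi|^{-2}\bar g$ the field $\xi$ is a unit Killing field, and its flow maps leaves to leaves. Each leaf is compact, so it has a product neighbourhood swept out by the flow. Hence the union of the images of one leaf $N$ is open and closed in $M'$. These images are distinct, because their area increases strictly by (i).

This gives $\bar g=w^{-2}(dt^2+g_N)$ with $w=1/|\xi|$. The leaves have mean curvature $-n\partial_tw$, so (iii) gives $w=a+b$. Then $\varphi=-a'/w$, and the formula for $\varphi^2-\xi(\varphi)$ follows. Finally, $\Ric(\xi,X)=0$ for $X\perp\xi$, and the left side of (iv)$_\theta$ is the quadratic form $Ric_N+(n-1)(\nabla^2b-a''g_N)/w$.
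\end{proof}

For $s\in\R$, let $\lambda(s)$ be the largest number such that
\[
(s+b)(Ric_N+Kg_N)+n\nabla^2b\ge n\lambda(s)g_N\quad\text{on }N .
\]
It is a minimum of affine functions whose slopes are bounded and at least $K$. So $\lambda$ is concave and Lipschitz, with $\lambda'\ge K$. By \eqref{ivtheta}, (iv)$_{1/n}$ says exactly that $a''\le\lambda(a)$. Put $J=a(I)$.

\begin{lemma}\label{lambda}
The hypotheses of Theorem \ref{main} imply
\begin{equation}\label{hyp}
K\ge0,\qquad a''\le\lambda(a),\qquad\lambda\ge0\ \text{on }J .
\end{equation}
Also, if $\xi$ is complete and {\rm(i)--(iv)} hold, then $K\ge0$.
\end{lemma}

\begin{proof}
If $a''\ge0$, then $\lambda(a)\ge0$. Let $\xi$ be complete, so that $I=\R$, and suppose that $\lambda(a(s))<0$. Then $a''\le\lambda(a(s))<0$ for $t\ge s$, so $a\to-\infty$. This contradicts $w>0$.

For the last claim, $a$ is convex and decreasing, so $a\to\infty$ as $t\to-\infty$. Since $w\,Ric_N+(n-1)\nabla^2b\ge0$, we get $Ric_N\ge0$.
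\end{proof}

\subsection{The comparison equation}\label{comp}
Suppose that $K\ge0$ and $\lambda>0$ on $J$, and fix $c_0\in J$. For small $\epsilon>0$, mollification gives a smooth function $\Lambda$ with
\begin{equation}\label{Lam}
\lambda-2\epsilon\le\Lambda\le\lambda-\epsilon,\qquad K\le\Lambda'\le C,\qquad\Lambda(c_0)>0 .
\end{equation}
Choose $c'<c_0$ in $J$ with $\Lambda(c')>0$. For $s\ge c'$ we have $s+b>0$ and
\begin{equation}\label{S}
(s+b)\big(Ric_N+\Lambda'(s)g_N\big)+n\nabla^2b-n\Lambda(s)g_N\ge0 .
\end{equation}
In fact the left side is at least $n\epsilon g_N$. This margin has the following use.

\begin{lemma}\label{neck}
Given $s_0>c_0$, we can change $\Lambda$ on $(s_0,\infty)$ so that \eqref{S} still holds and $\Lambda(s)\to-\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Take a smooth function $0\le\eta\le1$ which is $0$ for $s\le s_0$ and $1$ for large $s$. Put
\[
\chi(s)=\exp\int_{s_0}^s\frac{n\eta(r)\,dr}{r+\max b},
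\]
and replace $\Lambda$ by $\Lambda-\epsilon(\chi-1)$. Since $(s+b)\chi'\le n\chi$, the left side of \eqref{S} drops by at most $n\epsilon g_N$. The function $\chi$ grows like $s^n$, and $n\ge2$.
\end{proof}

A solution of $a''=\Lambda(a)$ satisfies
\[
a'^2=G(a)-\cE,\qquad G(s)=2\int_{c_0}^s\Lambda,
\]
with a constant $\cE$. It defines a metric $(a+b)^{-2}(dt^2+g_N)$ on $I_0\times N$, which we call a \emph{model}. There are two types.
\begin{itemize}
\item If $\cE\ge0$, then $I_0=\R$, $a\ge c_0$, and $a'$ increases from $-\infty$ to $+\infty$. We call the model \emph{closed}.
\item If $\cE<0$, we take the decreasing solution on $I_0=(-\infty,t_+)$, where $a(t_+)=c_0$. We call the model \emph{open}.
\end{itemize}
At each infinite end of $I_0$, the function $a$ grows at least quadratically and $|a'|\le Ca$. So the end has finite volume, the area of the leaves tends to zero, and
\begin{equation}\label{decay}
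(|H|+1)\,w^{-n-1}\to0 .
\end{equation}
Let $A(v)$ be the area of the leaf $S(t)$ for which $B(t)$ has volume $v$. Then $A'(v)=H(t)$.

\subsection{Minimizers}\label{min}
Consider a metric $(a+b)^{-2}(dt^2+g_N)$ with $a\in C^{1,1}$. The unit field $w\partial_t$ has divergence $H(t)=-na'(t)$. Suppose that a set $\Omega$ is empty, or full, for large $t$. Let $\Omega'$ be obtained by making it empty, respectively full, on all of $\{t>s\}$. The divergence theorem on $\Omega\triangle\Omega'$ gives
\begin{equation}\label{cut}
P(\Omega')\le P(\Omega)-\int_{\Omega\triangle\Omega'}H\,dV .
\end{equation}
The same holds at the lower end, with $-H$ in place of $H$.

We will minimize functionals of the form
\begin{equation}\label{F}
\cF(\Omega)=P(\Omega)-\Psi(V(\Omega))-\int_\Omega\zeta(t)\,dt\,d\mu_N .
\end{equation}
Here $V$ is the volume, $\Psi$ is smooth with bounded derivative, and $\zeta$ is smooth with compact support. The competitors are required to be empty or full beyond certain leaves. The total volume is always finite, so minimizers exist by compactness in $BV_{loc}$.

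The term $\zeta$ keeps the boundary away from the constraints. Suppose that the competitors are full beyond $S(L)$, and that $\zeta>(|H|+\sup|\Psi'|)w^{-n-1}$ near $S(L)$. By \eqref{cut}, a minimizer is then full near $S(L)$. If the competitors are empty beyond $S(L)$, the same inequality for $-\zeta$ makes a minimizer empty near $S(L)$. In either case we say that $\zeta$ \emph{confines} at $S(L)$. At an infinite end of a model, \eqref{decay} lets us do this with a function of one sign, supported in $|t-L|<1$, whose supremum norm tends to zero as $|L|\to\infty$.

We use the standard regularity theory for almost minimal boundaries \cite{Ma,Mo}.
\begin{itemize}
\item[(R)] Where the metric is smooth and no constraint is active, a minimizer is an open set whose boundary $\Sigma$ is smooth outside a closed set of dimension at most $n-7$. Its perimeter is $\mathcal H^n(\Sigma)$. A point at which a smooth hypersurface touches $\Sigma$ from one side is regular.
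\end{itemize}
The last assertion holds because a minimizing tangent cone in a half-space is a hyperplane; it is used as in Gromov's proof of the L\'evy--Gromov inequality \cite{Gr}. On the regular part, the mean curvature for the outer normal $\nu$ is
\begin{equation}\label{EL}
H_\Sigma=\Psi'(V(\Omega))+\zeta w^{n+1}.
\end{equation}

\section{The isoperimetric problem in the models}\label{s3}

\subsection{An area estimate}
The following lemma is the key step.

\begin{lemma}\label{light}
Let $\Omega$ be an open subset of a model whose boundary $\Sigma$ has the properties in {\rm(R)}. Let $h\in\R$, and suppose that $a'^2=h^2$ on some leaf, where $a=a_*$. Assume that $\Omega^-=\Omega\cap\{a'<h\}$ is nonempty and relatively compact, and that $H_\Sigma\le nh$ on the regular part of $\Sigma^-=\Sigma\cap\{a'<h\}$. Then
\[
\mathcal H^n(\Sigma^-)\ge\int_{N_0}(a_*+b)^{-n}\,d\mu_N ,
\]
where $N_0$ is the set of $x\in N$ such that no point $(t,x)\in\overline\Omega$ has $a'(t)=h$.
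\end{lemma}

\begin{proof}
\emph{Step 1: a spacetime.} Take a compact interval $I_1\subset I_0$ whose interior contains the values of $t$ on $\overline{\Omega^-}$ and on the given leaf. Change $\Lambda$ above $\max_{I_1}a$ by Lemma \ref{neck}. Put
\[
f(s)=2\int_{a_*}^s\Lambda,\qquad\kappa=\Lambda(a_*)>0 .
\]
Then $a'^2=h^2+f(a)$ on $I_1$. The function $f$ is negative on $[c',a_*)$, and positive between $a_*$ and its next zero $a^*>\max_{I_1}a$. Define
\[
R(s)=(s-a_*)\exp\int_{a_*}^s\Big(\frac{2\kappa}{f(r)}-\frac1{r-a_*}\Big)dr .
\]
This function is smooth on $[c',a^*)$. It satisfies $fR'=2\kappa R$ and $R'>0$, and it tends to $+\infty$ at $a^*$.

On $Q=\{(U,W)\in\R^2:-UW>R(c')\}$ define a function $a$ and a smooth Lorentzian metric by
\[
R(a)=-UW,\qquad g_Q=-\frac{f(a)}{\kappa^2R(a)}\,dU\,dW ,
\]
with $\partial_U$ and $\partial_W$ future directed. These are Kruskal coordinates: off the axes, $g_Q=-f\,d\sigma^2+f^{-1}da^2$ with $2\kappa\sigma=\log|W/U|$. Hence
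\begin{equation}\label{hess}
\nabla^2a=\Lambda(a)g_Q,\qquad Ric_Q=-\Lambda'(a)g_Q .
\end{equation}
The causal diamonds of $Q$ are compact coordinate rectangles. Therefore
\[
\big(Q\times N,\ \mathbf g=(a+b)^{-2}(g_Q+g_N)\big)
\]
is globally hyperbolic. A null vector has the form $X+Y$ with $g_Q(X,X)=-|Y|^2$. By \eqref{hess} and \eqref{S},
\begin{equation}\label{NEC}
Ric_{\mathbf g}(X+Y,X+Y)=Ric_N(Y,Y)+\Lambda'|Y|^2+\frac{n}{a+b}\big(\nabla^2b(Y,Y)-\Lambda|Y|^2\big)\ge0 .
\end{equation}

\emph{Step 2: embedding the model.} The function $a'(t)-h$ has at most one zero, and its derivative there is $\kappa$. So $(a'-h)U'=\kappa U$ has a smooth solution on $I_1$ with $U'>0$, and $U$ has the sign of $a'-h$. The function $W=-R(a(t))/U$ is smooth and satisfies $(a'+h)W'=\kappa W$.

Put $\gamma=(U,W)$. From $f=(a'-h)(a'+h)$ we get $g_Q(\gamma',\gamma')=1$. The future unit normal of $\gamma$ is $Z=U'\partial_U-W'\partial_W$, and
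\[
Z(a)=\frac{R}{R'}\Big(\frac{U'}U-\frac{W'}W\Big)=h .
\]
Differentiating along $\gamma$ and using \eqref{hess}, we find that the geodesic curvature of $\gamma$ times $a'$ vanishes. So $\gamma$ is a geodesic.

Thus $\gamma\times N$ is an isometric copy of $I_1\times N$ in $(Q\times N,\mathbf g)$. It is totally umbilical, with principal curvatures $-h$ for the future unit normal $\mathbf n$. The expansion of $\Sigma^-$ along the null normal $\mathbf n+\nu$ is therefore
\begin{equation}\label{exp}
H_\Sigma-nh\le0 .
\end{equation}

\emph{Step 3: light rays reach the horizon.} Let $D$ be the image of $\overline{\Omega^-}$. It is compact and lies in $\{U\le0\}$, and its causal future $J^+(D)$ is closed. Fix $x\in N_0$. The null line $\ell_x=\{(0,W,x):W\in\R\}$ does not meet $D$.

It does meet $J^+(D)$. Indeed, start at a point of $\Omega^-$ and increase $W$ until $U<0<W$. Next follow a hyperbola $UW=\text{const}$ to the future. It is timelike of infinite length, so we can meanwhile move to $x$ in $N$. Finally increase $U$ to $0$.

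Since $W$ is bounded below on $J^+(D)$, the line $\ell_x$ has a first point $z$ in $J^+(D)$. No timelike curve runs from $D$ to $z$, so $z$ is reached by a null geodesic from some $p\in D$. If $U(p)=0$, this geodesic would lie in $\ell_x$, which is impossible. Hence $U(p)<0$, and the geodesic is transversal to $\{U=0\}$ at $z$.

Take a point $p'$ of the geodesic shortly after $p$. Its timelike past misses $D$, and its past light cone cuts $\gamma\times N$ in a smooth hypersurface through $p$. This hypersurface touches $\Omega$ from outside. So $p$ is a regular point of $\Sigma^-$, and the geodesic starts in the direction $\mathbf n+\nu$. It has no focal point of $\Sigma^-$ before $z$, since otherwise a timelike curve would join $\Sigma^-$ to $z$ \cite[Chapter 10]{ON}.

\emph{Step 4: comparison of areas.} Follow the null geodesics in the direction $\mathbf n+\nu$ from $\Sigma^-$ to $\{U=0\}$, and then project to $N$. Near each point $p$ found in Step 3 this defines a smooth map $\Phi$, and the images of these points cover $N_0$.

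By Raychaudhuri's equation \cite[Chapter 4]{HE} and \eqref{NEC}, the expansion is nonincreasing up to the first focal point. By \eqref{exp}, the cross-sectional area element at $z$ is at most the one at $p$. The restriction of $\mathbf g$ to $\{U=0\}$ is the pullback of $(a_*+b)^{-2}g_N$. So $\Phi$, as a map into $(N,(a_*+b)^{-2}g_N)$, has Jacobian at most $1$ at $p$. The area formula completes the proof.
\end{proof}

\subsection{The inequality in the models}

\begin{proposition}\label{model}
In a model, every set $\Omega_0\subset B(s)$ with $s\in I_0$ satisfies $P(\Omega_0)\ge A(V(\Omega_0))$.
\end{proposition}

\begin{proof}
Suppose not. Choose a smooth function $\eta$ on $[0,\infty)$, vanishing near $0$, with $0\le\eta'\le1$, such that $\Psi=\eta\circ A$ satisfies $P(\Omega_0)<\Psi(V(\Omega_0))$. Then $\Psi\le A$, $|\Psi'|\le|A'|$, and $\Psi'$ is bounded.

For large $L$, we minimize \eqref{F} among sets that are empty for $t<-L$. In a closed model we require them to be full for $t>L$. In an open model we require them to be empty for $t>s'$, where $s<s'<t_+$. We choose $\zeta$ as in \S\ref{min}, confining at both constraints; the part of $\zeta$ near $S(s')$ is nonpositive and supported in $\{t>s\}$.

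Modifying $\Omega_0$ at the infinite ends shows that $\inf\cF$ is bounded above by a negative constant as $L\to\infty$. The positive part of $\zeta$ tends to zero. So for large $L$ a minimizer $\Omega$, of volume $v$, satisfies
\begin{equation}\label{viol}
P(\Omega)<\Psi(v)\le A(v).
\end{equation}
In particular $v$ stays away from $0$, and in a closed model from the total volume, uniformly in $L$. Let $S(t_v)$ be the leaf enclosing volume $v$.

In an open model, take $h=-a'(t_v)>0$. Since $\zeta\le0$, \eqref{EL} gives $H_\Sigma\le A'(v)=nh$. Also $a'<h$ everywhere, so $N_0=N$. Lemma \ref{light} gives $P(\Omega)\ge A(v)$, contrary to \eqref{viol}.

In a closed model, take $h=\Psi'(v)/n$, and define $t_*$ by $a'(t_*)=h$. Since $|h|\le|a'(t_v)|$, we have $a(t_*)\le a(t_v)$. Hence $Area(S(t_*))\ge A(v)$, and it suffices to prove
\begin{equation}\label{goal}
P(\Omega)\ge Area(S(t_*)).
\end{equation}
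The number $h$ is bounded independently of $L$, so $|t_*|<L-1$ for large $L$. By \eqref{EL}, we have $H_\Sigma\le nh$ for $t<t_*$ and $H_\Sigma\ge nh$ for $t>t_*$.

Suppose first that $\Omega$ meets $\{t<t_*\}$ and that its exterior meets $\{t>t_*\}$. Apply Lemma \ref{light} to $\Omega$. Apply it also to the exterior of $\Omega$, with $t$ and $h$ replaced by $-t$ and $-h$. We obtain
\[
\mathcal H^n(\Sigma\cap\{t<t_*\})\ge\mathcal H^n(S(t_*)\setminus\overline\Omega),\qquad
\mathcal H^n(\Sigma\cap\{t>t_*\})\ge\mathcal H^n(S(t_*)\cap\Omega).
\]
Adding these and $\mathcal H^n(\Sigma\cap S(t_*))$ gives \eqref{goal}.

Suppose next that $\Omega\subset\{t\ge t_*\}$, and let $t_m$ be the minimum of $t$ on $\overline\Omega$. As $v$ stays away from $0$, we have $t_m<L-1$. The leaf $S(t_m)$ touches $\Omega$ from outside, so at a touching point $nh=H_\Sigma\ge na'(t_m)$. Hence $t_m=t_*$. By (R) and the strong maximum principle, $S(t_*)\subset\Sigma$, and \eqref{goal} follows. The remaining case, in which the exterior of $\Omega$ lies in $\{t\le t_*\}$, is symmetric.
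\end{proof}

\section{A monotone deformation of the metric}\label{s4}

\subsection{A Heintze--Karcher inequality}
The next lemma follows Brendle's argument \cite[Section 3]{Bre}. Our potential is a Jacobi field of the comparison equation, divided by $w$.

\begin{lemma}\label{HK}
Suppose that $a''=\Lambda_1(a)$ for $t\ge\tau$, where $\Lambda_1$ satisfies \eqref{S}, and that $a'(\tau)<0$. Let $e$ solve
\[
e''=\Lambda_1'(a)e,\qquad e(\tau)=0<e'(\tau),
\]
and suppose that $e>0$ on $O=\{\tau<t<\tau'\}$. Put $q=e/w$. Let $\Omega$ be an open set whose boundary $\Sigma$ meets $O$ and has there the properties in {\rm(R)}, with $H_\Sigma\ge H_0>0$. If $\overline\Omega\cap O$ is complete for $\hat g=q^{-2}\bar g$, then
\[
n\int_{\Sigma\cap O}q\,d\mathcal H^n\ge(n+1)H_0\int_{\Omega\cap O}q\,dV .
\]
\end{lemma}

\begin{proof}
The Wronskian $\omega=a''e-a'e'$ is constant, and it is positive at $\tau$. Let $g_0=dt^2+g_N$. The formulas for a conformal change give
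\[
\mathcal S:=\Ric-\frac{\overline\nabla^2q}q+\frac{\overline\Delta q}q\,\bar g
=Ric_{g_0}+n\frac{\nabla^2w}w-\frac{\nabla^2e}e+\Big(\frac{e''}e-\frac{na'e'}{we}\Big)g_0 ,
\]
where the derivatives on the right refer to $g_0$. Thus
\[
\mathcal S=\frac{n\omega}{we}\,g_0+\Big(Ric_N+\Lambda_1'g_N+\frac nw\big(\nabla^2b-\Lambda_1g_N\big)\Big)\ge0 .
\]

Every point of $\Omega\cap O$ is joined to $\Sigma$ by a shortest $\hat g$-geodesic. By (R), this geodesic meets $\Sigma$ orthogonally at a regular point, and it has no focal point in its interior. Along these geodesics the hypersurface moves with velocity $-q\nu$. Let $s$ be the flow parameter, and let $H_s$ and $j_s$ be the mean curvature and the area Jacobian. Then
\[
\partial_sq=-q\nu(q),\qquad\partial_sj_s=-qH_sj_s,\qquad
\partial_sH_s\ge q\,\mathcal S(\nu,\nu)-H_s\nu(q)+\frac{qH_s^2}n .
\]
It follows that $\partial_s(q/H_s)\le-q^2/n$. So $H_s$ remains positive, and
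\[
\partial_s\Big(\frac{qj_s}{H_s}\Big)\le-\frac{n+1}n\,q^2j_s .
\]
We integrate up to the cut distance and then over $\Sigma\cap O$. Since $dV=qj_s\,ds\,d\mathcal H^n$, the lemma follows.
\end{proof}

\subsection{The deformation}

\begin{proposition}\label{deform}
Let $a\in C^{1,1}_{loc}((-\infty,T])$ satisfy $a'<0$ and $a(T)>c_0$. Suppose that $a''=\Lambda(a)$ for $t\le t_0$, and that $a$ is smooth with $a''\le\Lambda(a)$ on $[t_0,T]$. Let $v_0=V(B(t_0))$. Then every set $\Omega_0\subset B(T)$ with $V(\Omega_0)<v_0$ satisfies $P(\Omega_0)\ge A(V(\Omega_0))$.
\end{proposition}

\begin{proof}
Suppose not. Choose $\Psi\in C_c^\infty(0,v_0)$ with $0\le\Psi\le A$ and $P(\Omega_0)<\Psi(V(\Omega_0))$.

For $\tau\in[t_0,T]$, let $a_\tau=a$ for $t\le\tau$, and continue $a_\tau$ as a $C^1$ function by the equation $a_\tau''=\Lambda(a_\tau)$. Call $\tau$ \emph{bad} if, for the corresponding metric, some set on which $t$ is bounded above satisfies $P<\Psi(V)$. Here the upper bound must lie in the interval on which $a_\tau\ge c_0$, and below its endpoint if it has one. The value $T$ is bad. The value $t_0$ is not, by Proposition \ref{model}. We obtain a contradiction by propagating badness from $T$ to $t_0$.

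The continuation has energy $\cE(\tau)=G(a(\tau))-a'(\tau)^2$, and $\cE'=2a'(\Lambda(a)-a'')\le0$. Choose $\tau_1\in[t_0,T]$ such that $\cE\le0$ on $(\tau_1,T]$ and $\cE\ge0$ on $[t_0,\tau_1)$.

\emph{Step 1: the derivative in $\tau$.} On compact sets, $a_\tau$ is $C^1$ in $\tau$. We have $\partial_\tau a_\tau=0$ for $t\le\tau$ and $\partial_\tau a_\tau=-e$ for $t\ge\tau$, where
\[
e''=\Lambda'(a_\tau)e,\qquad e(\tau)=0,\qquad e'(\tau)=\Lambda(a(\tau))-a''(\tau)\ge0 .
\]
Since $\Lambda'\ge0$, either $e\equiv0$ or $e>0$ for $t>\tau$. Put $q=e/w$ for $t>\tau$, and $q=0$ elsewhere. For a fixed set and a fixed $\zeta$, the functional \eqref{F} satisfies
\begin{equation}\label{der}
\partial_\tau\cF_\tau(\Omega)=n\int_\Sigma q-(n+1)\Psi'(V(\Omega))\int_\Omega q .
\end{equation}
Let $m(\tau)$ be the infimum of $\cF_\tau$. Suppose that \eqref{der} is nonnegative for a minimizer at $\tau$, and that this set is admissible for nearby parameters. Then $m(\tau')\le m(\tau)+o(\tau-\tau')$ as $\tau'\uparrow\tau$. If this holds for all $\tau$ and $m$ is continuous, then $m$ is nondecreasing. The sign of \eqref{der} needs proof only when $e\not\equiv0$ and $\Psi'(V(\Omega))>0$, and we assume this below.

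\emph{Step 2: $\tau_1$ is bad.} We may assume that $\tau_1<T$. Let $c=a(T)$, and let $\delta>0$ be small. In the continuation, replace $\Lambda$ by $\Lambda-\psi$. Here $\psi$ is smooth and nonincreasing, vanishes on $[c,\infty)$, and satisfies
\[
2n^2\int_{c-\delta}^c\psi>\sup|\Psi'|^2 .
\]
The new function satisfies \eqref{S} and has nonnegative derivative, so Step 1 applies to it.

For $\tau\in[\tau_1,T]$ and $c-2\delta\le a_\tau\le c$, we now have
\[
a_\tau'^2\ge G(a_\tau)+2\int_{a_\tau}^c\psi>0 .
\]
Minimize $\cF_\tau$, with $\zeta=0$, among subsets of $\{a_\tau\ge c-2\delta\}$. The leaves with $a_\tau\le c-\delta$ have $H>\sup|\Psi'|$. So by \eqref{cut}, a minimizer lies in $\{a_\tau\ge c-\delta\}$. If it meets $\{t>\tau\}$, Lemma \ref{HK} shows that \eqref{der} is nonnegative. Otherwise \eqref{der} vanishes.

The function $m$ is continuous. Indeed, with $a_\tau$ as coordinate the region is fixed, and the metrics depend continuously on $\tau$. Hence
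\[
m(\tau_1)\le m(T)\le P(\Omega_0)-\Psi(V(\Omega_0))<0 ,
\]
and this bound does not depend on $\delta$.

The collar $\{c-2\delta\le a_{\tau_1}\le c\}$ has $t$-length $O(\delta)$. On it, the functions $a_{\tau_1}$ defined with and without $\psi$ differ by $O(\delta)$. The minimizer has perimeter at most $\sup\Psi$. So for small $\delta$, the same set in the coordinates $(t,x)$ satisfies $P<\Psi(V)$ for the metric without $\psi$.

\emph{Step 3: $t_0$ is bad.} We may assume that $\tau_1>t_0$. For $\tau\in[t_0,\tau_1]$, the function $a_\tau$ is defined on $\R$, and \eqref{decay} holds uniformly in $\tau$. For large $L$, minimize $\cF_\tau$ among sets that are full for $t>L$. In this step $V$ counts only the volume in $\{t<L\}$, and so does the last integral in \eqref{der}. We choose one function $\zeta\ge0$ that confines at $S(L)$ for all $\tau$, with $\sup\zeta\to0$ as $L\to\infty$. The function $m$ is again continuous.

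Let $\Omega$ be a minimizer with $\Psi'(V(\Omega))>0$. Then $\Sigma$ meets $\{t>\tau\}$. Otherwise $\Omega\supset\{t>\tau\}$, while the complement of $\Omega$ has positive volume because $V(\Omega)<v_0$. Filling in a thin top layer of the complement would then decrease $\cF_\tau$, by \eqref{cut} and $H>0$ for $t\le\tau$.

To apply Lemma \ref{HK}, change $\Lambda$ above $\max_{[\tau,L]}a_\tau$ by Lemma \ref{neck}. This changes $a_\tau$ and $e$ only for $t>L$, inside $\Omega$. There $a_\tau$ increases towards a finite zero of $G-\cE(\tau)$. Since
\[
\Big(\frac e{a_\tau'}\Big)'=-\frac\omega{a_\tau'^2},\qquad
\int\frac{dt}{a_\tau'^2}=\int\frac{da}{(G-\cE(\tau))^{3/2}}=\infty ,
\]
the function $e$ has a first zero $\tau'>L$. Then $\hat g=e^{-2}(dt^2+g_N)$ is complete on $\{\tau<t<\tau'\}$. By \eqref{EL}, $H_\Sigma\ge\Psi'(V(\Omega))$. So Lemma \ref{HK} shows that \eqref{der} is nonnegative.

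Therefore $m(t_0)\le m(\tau_1)$. As $\tau_1$ is bad and $Area(S(L))\to0$, the right side is bounded above by a negative constant for large $L$. Intersect a minimizer at $t_0$ with $\{t<L\}$. For large $L$ the resulting set satisfies $P<\Psi(V)$. Thus $t_0$ is bad, a contradiction.
\end{proof}

\section{The isoperimetric inequality}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{iso} for every metric \eqref{metric} that satisfies \eqref{hyp}.

If $a''\le0$ everywhere, then $H$ is nondecreasing, and the divergence theorem gives
\begin{equation}\label{calib}
P(\Omega)-Area(S(t_0))\ge\int_{\Omega\setminus B(t_0)}H\,dV-\int_{B(t_0)\setminus\Omega}H\,dV\ge0 .
\end{equation}
Otherwise $\lambda$ is positive somewhere on the open interval $J$. Being concave and nonnegative, it is positive on all of $J$.

Suppose that \eqref{iso} fails. After decreasing $t_0$ slightly, we have
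\begin{equation}\label{strict}
P(\Omega)<Area(S(t_0)),\qquad V(\Omega\setminus B(t_0))>V(B(t_0)\setminus\Omega).
\end{equation}
Take $t_1<t_0<T$ in $I$ such that $\partial\Omega\subset\{t_1<t<T\}$, and take $c_0\in J$ with $c_0<a(T)$. With $a$ as coordinate,
\[
\bar g=(a+b)^{-2}\Big(\frac{da^2}{F(a)}+g_N\Big),\qquad F=a'^2,\qquad F'=2a''\le2\lambda .
\]
Choose $\Lambda$ as in \eqref{Lam}, and put $a_0=a(t_0)$. On $[a(T),a(t_1)]$ replace $F$ by $F-4\epsilon(a-a_0)$. For small $\epsilon$, this function is positive and \eqref{strict} persists. Now $F'\le2\Lambda$.

Next, for $a\ge a_0$, replace $F$ by the larger function $F(a_0)+2\int_{a_0}^a\Lambda$. Extend the metric by this formula to all $a\ge a_0$, and include the new end in $\Omega$. The metric decreases in $B(t_0)$ and is unchanged elsewhere, and $S(t_0)$ keeps its area. So \eqref{strict} still holds, and we are in the setting of Proposition \ref{deform}, with
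\[
P(\Omega)<A(v_0),\qquad V(\Omega)>v_0 .
\]
By \eqref{cut}, intersecting $\Omega$ with $B(s)$ does not increase its perimeter. Choose $s$ so that the volume is slightly less than $v_0$. The resulting set contradicts Proposition \ref{deform}. This proves \eqref{iso}.

Now assume that $a''<\lambda(a)$, and that equality holds for a domain $\Omega\subset B(t_2)$, with $t_2>t_0$. Given $\Gamma>0$, choose $e\ge0$ in $C_c^\infty(I)$ which vanishes for $t\le t_0$ and satisfies $e'\ge\Gamma e>0$ on $(t_0,t_2]$. Put $q=e/w$.

For small $\epsilon>0$, the function $a+\epsilon e$ is decreasing, has the same range as $a$, and satisfies \eqref{hyp}. So \eqref{iso} holds for it. To first order, the perimeter of $\Omega$ drops by $\epsilon n\int_{\partial^*\Omega}q$ and its volume by $\epsilon(n+1)\int_\Omega q$. The metric on $B(t_0)$ is unchanged. Hence
\[
n\int_{\partial^*\Omega}q\le(n+1)H(t_0)\int_\Omega q .
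\]
On the other hand, the divergence theorem for $q\cN$ and $a'<0$ give
\[
\int_{\partial^*\Omega}q\ge\int_\Omega(w\,\partial_tq+Hq)\ge\Gamma\int_\Omega wq .
\]
For large $\Gamma$ this forces $\int_\Omega q=0$. So $\Omega\subset B(t_0)$ up to a null set, and the two sets agree because their volumes do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $M$ is locally conformally flat, so is the product $I\times N$, and then $g_N$ has constant curvature. In case (a) we have $E=0$, so (iv) and (iv)$_{1/n}$ coincide. Evaluating \eqref{ivtheta} at a maximum point of $b$ gives $a''\le K(a+\max b)$.

In case (b) the form $w^{-2}dt$ is closed, so $b$ is constant. Evaluating \eqref{ivtheta} on a null vector of $E$ gives $a''\le Kw$, which implies (iv)$_{1/n}$.

In both cases we apply Theorem \ref{main} if $K\ge0$. If $K<0$, then $a''<0$ and we apply \eqref{calib}.
\end{proof}

\section{Star-shapedness cannot be removed}\label{s6}

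In this section, we prove Theorem \ref{counter}. Fix $\gamma$ with $1-n^{-2}<\gamma<1-\theta$. We perturb a round hemisphere so that a small ball near its equator has less area than the leaf enclosing the same volume.

\subsection{Two balls in the hemisphere}
Write $g_{S^n}=dx^2+\sin^2x\,g_{S^{n-1}}$. For $a=\cosh t$, $t<0$, and $b=0$, the metric \eqref{metric} is that of a punctured hemisphere of $S^{n+1}\subset\R^2\times\R^n$, through
\[
(t,x,\vartheta)\mapsto\frac{(\sinh t,\ \cos x,\ \vartheta\sin x)}{\cosh t}.
\]
Let $D_0=B(t_0)$ be the centred ball of small radius $\rho$. Let $D_1$ be its image under the rotation of $\R^2$ through the angle $\pi/2-2\rho$ towards $\{x=0\}$. Both boundaries have mean curvature $H_0=n\cot\rho$.

Over a short interval $0\le x\le x_1$, the ball $D_1$ is given by $t_-(x)<t<t_+(x)$. For small $|z|$ define
\begin{align*}
j(x,z)={}&\sum_\pm\frac{\sqrt{1+t_\pm'^2}}{(\cosh t_\pm+z)^n}-\int_{t_-}^{t_+}\frac{H_0\,dt}{(\cosh t+z)^{n+1}}\\
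&-2\Big(\frac1{(\cosh t_0+z)^n}-\int_{-\infty}^{t_0}\frac{H_0\,dt}{(\cosh t+z)^{n+1}}\Big).
\end{align*}
As $\rho\to0$, we have $t_\pm(0)\to0$ and $H_0(t_+(0)-t_-(0))\to2n$. The second line and its $z$-derivative are $O(\rho^n)$. Hence
\[
j(0,0)\to2-2n,\qquad j_z(0,0)\to-2n+2n(n+1)=2n^2 .
\]
We fix $\rho$ so small that $j_z(0,0)>0$ and $-(n+1)j(0,0)<\gamma\,j_z(0,0)$. Put
\begin{align*}
k_1(s)&=-(n-1)\sin s\int_0^sj(x,0)\sin^{n-2}x\,\sin(s-x)\,dx=\Big(-\frac{j(0,0)}n+o(1)\Big)s^{n+1},\\
k_2(s)&=\int_0^sj_z(x,0)\sin^{n-1}x\,\sin(s-x)\,dx=\Big(\frac{j_z(0,0)}{n(n+1)}+o(1)\Big)s^{n+1}.
\end{align*}
Then $k_1<\gamma k_2$ for small $s>0$.

Choose a nonzero function $\alpha\ge0$ in $C_c^\infty(0,x_1)$, supported where $k_1<\gamma k_2$. Choose $\beta_+\ge0$ in $C_c^\infty(0,x_1)$, supported to the left of $\alpha$, with $\int\beta_+\cos s\,ds=\gamma\int\alpha\cos s\,ds$. If its support is close enough to $0$, then $\beta=\beta_+-\gamma\alpha$ satisfies
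\begin{equation}\label{ab}
\beta\ge-\gamma\alpha,\qquad\int_0^x\beta\cos s\,ds\ge0\ \text{for all }x,\qquad\int_0^{x_1}(k_1\alpha+k_2\beta)\,ds<0 .
\end{equation}

\subsection{The metric}
For small $\epsilon>0$, let $y$ solve $y''=-(1+\epsilon\alpha)y$ on $[0,\pi/2]$, with $y=\sin x$ for $x\ge x_1$. Then
\begin{equation}\label{y}
y=\sin x-\epsilon\int_x^{x_1}\sin(s-x)\,\alpha(s)\sin s\,ds+O(\epsilon^2).
\end{equation}
So $y$ has a simple zero $\sigma>0$ with $\sigma=O(\epsilon)$. Put $l=1/y'(\sigma)$ and
\begin{equation}\label{b}
b_0=\mu\sin x+\epsilon\int_x^{x_1}\sin(s-x)\,\beta(s)\,ds ,
\end{equation}
where $\mu=O(\epsilon)$ is determined by $b_0'(\sigma)=0$. Thus $b_0''+b_0=\epsilon\beta$.

Extend $y$ and $b_0$ symmetrically about $\pi/2$. On $\sigma\le x\le\pi-\sigma$ define
\[
g_N=dx^2+l^2y^2g_{S^{n-1}},\qquad b=b_0+\epsilon\delta ,
\]
where $\delta>0$ is a small constant, to be fixed before $\epsilon$. Near $x=\sigma$ we have $ly=\sin(x-\sigma)$ and $b_0=b_0(\sigma)\cos(x-\sigma)$. So $g_N$ and $b$ are smooth on $N=S^n$.

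The tensors $Ric_N$ and $\nabla^2b$ are diagonal for the splitting into radial and tangential directions. The eigenvalues of $Ric_N$ on $[\sigma,\pi/2]$ are
\[
(n-1)(1+\epsilon\alpha)\qquad\text{and}\qquad1+\epsilon\alpha+(n-2)\frac{1-l^2y'^2}{l^2y^2}.
\]
The function $l^2(y'^2+y^2)$ is nonincreasing there and starts at $1$. Hence $K=1$, and the radial eigenvalue of $E$ is $(n-1)\epsilon\alpha$.

The eigenvalues of $\nabla^2b_0+b_0g_N$ are $\epsilon\beta$ and $\nu_0=b_0+b_0'y'/y$. The function $\nu_0$ vanishes up to the support of $\beta_+$, and
\[
(y\nu_0)'=\epsilon\beta y'-\epsilon\alpha yb_0'=\epsilon\beta\cos x+O(\epsilon^2).
\]
By \eqref{ab}, $\nu_0\ge-C\epsilon^2$.

Consequently, for small $\epsilon$, \eqref{ivtheta} holds strictly for every function $a$ with
\begin{equation}\label{adm}
a''\le a,\qquad a>a_\infty ,
\end{equation}
where $a_\infty$ is a fixed number with $\gamma/(1-\theta)<a_\infty<1$. Indeed, $(1-\theta)w\ge\gamma$. So the radial eigenvalue in \eqref{ivtheta} is at least $(n-1)\epsilon\delta$, and the tangential one is at least $(n-1)(\epsilon\delta-C\epsilon^2)$.

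\subsection{Comparison of the two balls}
Keep $a=\cosh t$ for the moment, and define $D_0$ and $D_1$ by the same inequalities in $(t,x)$ as before. Put
\[
\Delta=(P-H_0V)(D_1)-(P-H_0V)(D_0).
\]
First consider the singular metric obtained by using $\sin x$ and $\mu\sin x$, on $0<x<\pi$, in place of $y$ and $b$. For sets invariant under $O(n)$, its area and volume are the round ones with densities $l^{n-1}(1+\mu r)^{-n}$ and $l^{n-1}(1+\mu r)^{-n-1}$, where $r=\sin x/\cosh t$. Rotations of $\R^2$ preserve $r$. So $\Delta=0$ for this metric.

For $\delta=0$, our metric differs from it only where $x<x_1$ or $x>\pi-x_1$. The ball $D_0$ meets both regions, and $D_1$ meets only the first. Therefore, for general $\delta$,
\[
\Delta=l^{n-1}|S^{n-1}|\Big(\int_\sigma^{x_1}j(x,b_0)\,y^{n-1}dx-\int_0^{x_1}j(x,\mu\sin x)\sin^{n-1}x\,dx\Big)+O(\epsilon\delta).
\]
Extending the first integral to $[0,x_1]$ costs $O(\epsilon^n)$. By \eqref{y}, \eqref{b} and Fubini's theorem,
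\[
\Delta=\epsilon\,|S^{n-1}|\int_0^{x_1}(k_1\alpha+k_2\beta)\,ds+O(\epsilon\delta)+O(\epsilon^2).
\]
By \eqref{ab}, we can fix $\delta$ so that $\Delta\le-c\epsilon$ for small $\epsilon$, with $c>0$.

The volumes of $D_0$ and $D_1$ differ by $O(\epsilon)$, and $S(t_0)$ still has mean curvature $H_0$. So the leaf enclosing the volume $V(D_1)$ has area
\[
P(D_0)+H_0\big(V(D_1)-V(D_0)\big)+O(\epsilon^2)=P(D_1)-\Delta+O(\epsilon^2).
\]
This exceeds $P(D_1)$ for small $\epsilon$, which we now fix.

Join $D_1$ to $B(t_1)$, with $t_1$ very negative, by a thin tube, and smooth the boundary. Since $n\ge2$, the changes in area and volume can be made arbitrarily small. We obtain a domain $\Omega$ that violates \eqref{iso}. Its boundary is an embedded sphere isotopic to the leaves.

It remains to complete the two ends. In the coordinate $a$, we have so far $F=a'^2=a^2-1$. Keep $F$ on an interval $[a_1,a_2]\subset(1,\infty)$ whose interior contains the values of $a$ on $\partial\Omega$ and on the leaf with which it is compared. Extend $F$ smoothly to $[a_\infty,\infty)$ so that
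\[
0<F'\le2a\ \text{ for }a>a_\infty,\qquad F(a_\infty)=F'(a_\infty)=0,\qquad F\text{ is bounded}.
\]
This is possible because $F(a_1)<a_1^2-a_\infty^2$.

The integrals $\int da/\sqrt F$ and $\int da/(a\sqrt F)$ diverge at both ends. So $t$ ranges over $\R$, and the metric is complete. We have $a'<0$ and $0<a''\le a$, which give (i), (ii) and (iii). By \eqref{adm}, (iv)$_\theta$ is strict. This proves Theorem \ref{counter}. \qed

\end{document}
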